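\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[A parity proof of a spectral bound]{A parity proof of the spectral bound for vertex-transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Biswas and Saha that the spectrum of a non-bipartite vertex-transitive graph is bounded away from $-1$ in terms of its degree and its isoperimetric constant. It rests on the fact that a plane contains three unit vectors with sum zero, whereas three signs never have sum zero.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, graphs are finite, undirected, connected and regular, with at least two vertices. Loops and multiple edges are allowed. The normalised adjacency operator of such a graph has $1$ as a simple eigenvalue. Its other eigenvalues are called nontrivial, and the largest of them is denoted by $\mu_2$. Their distances from $1$ and from $-1$ govern how fast the random walk on the graph mixes.

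The distance from $1$ is controlled by the degree and the isoperimetric constant, through the discrete Cheeger inequality \cite{Dodziuk, AlonMilman, Alon}. The distance from $-1$ admits no such control for general non-bipartite regular graphs.

Breuillard--Green--Guralnick--Tao \cite[Appendix E]{BGGT} showed that it does for Cayley graphs, and explicit bounds were found by Biswas \cite{Biswas} and Moorman--Ralli--Tetali \cite{MRT}. Biswas and Saha \cite{BS} passed to vertex-transitive graphs by constructing a subgroup of index two in a transitive group of automorphisms. Their bound was improved by Saha \cite{SahaCheeger, SahaGap}, Hu--Liu \cite{HL}, Li--Liu \cite{LL}, and most recently Ding--Hu--Liu--Zhou \cite{DHLZ}. In this article, we give a simpler proof of the main theorem of \cite{BS}, which is the first assertion below.

\begin{theorem}
\label{Thm:Intro}
Let $\mu$ be a nontrivial eigenvalue of the normalised adjacency operator of a non-bipartite vertex-transitive graph with degree $d$ and isoperimetric constant $h$. Then
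\begin{equation}
\label{Eqn:Main}
-1+\frac{h^4}{2^9d^{10}} < \mu \leq 1-\frac{h^2}{2d^2}.
\end{equation}
Moreover,
\begin{equation}
\label{Eqn:Gap}
1+\mu \geq \min\left\{\frac 2d,\ \frac{1-\mu_2}{18}\right\}.
\end{equation}
\end{theorem}

The closest earlier proofs are those of \cite{LL} and \cite{DHLZ}. Following a remark in \cite[Appendix E]{BGGT}, Li and Liu treat simple and multiple eigenvalues separately, and so do we. The simple case is classical \cite{PS}, and the work lies in the multiple case. There, Li and Liu apply an $\ell^1$-Poincar\'e inequality to the product of two eigenfunctions. They bound the $\ell^1$-energy of the product from above and its $\ell^1$-norm from below, and solve the resulting inequality in the two eigenvalues. Ding--Hu--Liu--Zhou use an inequality for positive semidefinite matrices, extending a construction of Buhai--Hua--Steurer--V\'ari-Kakas \cite{BHSV}, together with Dold's theorem on equivariant maps or Ky Fan's principle.

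Our proof needs none of these tools. It uses one Rayleigh quotient, the triangle inequality, and the fact that three is odd. The gain is in the argument and not in the constant: for simple graphs, \cite[Theorem 1.2]{DHLZ} gives \eqref{Eqn:Gap} with $4$ in place of $18$.

\section{Proof of the spectral bound}

In an expander, a unit eigenfunction whose eigenvalue is near $-1$ has nearly constant absolute value, so it is close to a function with values $\pm1$. This observation is due to Li and Liu \cite[Lemma 3]{LL}, who were inspired by Desai and Rao \cite{DR}; see also \cite[\S 3]{SahaGap}. It is reproved in \eqref{Eqn:Rayleigh} below.

The step that we have not found in earlier work is that this observation alone forces such an eigenvalue to be simple. Otherwise, there would be three unit eigenfunctions with sum zero, and their signs would have sum nearly zero, which parity forbids.

Let $(V,E)$ be a graph of degree $d$. Its adjacency matrix $(a_{uv})$ is symmetric, with non-negative integer entries and row sums $d$. For real functions $f,g$ on $V$, put
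$$
(Tf)(u)=\frac1d\sum_{v\in V}a_{uv}f(v),
\qquad
\langle f,g\rangle=\frac1{|V|}\sum_{v\in V}f(v)g(v).
$$
Thus $T$ is the normalised adjacency operator, and every function with values $\pm1$, including the constant function $\one$, is a unit vector. The isoperimetric constant and its edge version are
$$
h=\min_S\frac{|\mathcal N(S)\setminus S|}{|S|},
\qquad
h_{\mathrm e}=\min_S\frac1{|S|}\sum_{u\in S,\ v\notin S}a_{uv},
$$
where $\mathcal N(S)$ is the neighbourhood of $S$, and $S$ runs over the subsets of $V$ with $0<|S|\leq |V|/2$. The only result that we quote is the discrete Cheeger inequality, which also supplies the upper bound in \cite{BS}.

\begin{theorem}[{\cite{Dodziuk, AlonMilman, Alon}; see \cite[Theorem 4.11]{HLW}}]
\label{Thm:Cheeger}
Every graph of degree $d$ satisfies $1-\mu_2\geq h_{\mathrm e}^2/(2d^2)$.
\end{theorem}

\begin{remark}
\label{Remark:h}
Each vertex of $\mathcal N(S)\setminus S$ lies on an edge leaving $S$, so $h\leq h_{\mathrm e}$. Connectedness gives $h>0$, and a singleton $S$ gives $h_{\mathrm e}\leq d$. Hence
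\begin{equation}
\label{Eqn:h}
0<h\leq d
\qquad\text{and}\qquad
1-\mu_2\geq \frac{h^2}{2d^2}.
\end{equation}
Nothing else about $h$ is used, so Theorem \ref{Thm:Intro} also holds with $h_{\mathrm e}$ in place of $h$.
\end{remark}

The main step requires no symmetry of the graph.

\begin{theorem}
\label{Thm:Multiple}
If $\mu$ is an eigenvalue of $T$ of multiplicity at least two, then
$$1+\mu\geq \frac{1-\mu_2}{18}.$$
\end{theorem}

\begin{proof}
The eigenspace contains a plane, and hence three unit vectors $f_1,f_2,f_3$ with $f_1+f_2+f_3=0$. Write $f_i=s_i|f_i|$ with $s_i\colon V\to\{\pm1\}$. Every value of $s_1+s_2+s_3$ is odd, so
$$
1\leq \|s_1+s_2+s_3\|
=\Bigl\|\sum_{i=1}^3(s_i-f_i)\Bigr\|
\leq\sum_{i=1}^3\|s_i-f_i\|.
$$
Fix $i$ with $\|s_i-f_i\|\geq 1/3$, and put $f=f_i$ and $c=\langle |f|,\one\rangle\geq 0$. Then $2-2c=\|s_i-f_i\|^2\geq 1/9$, and so $c^2\leq c\leq 17/18$.

The function $|f|-c\one$ is orthogonal to $\one$ and has squared norm $1-c^2$. Since $T$ is symmetric, has non-negative entries and fixes $\one$, we obtain
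\begin{equation}
\label{Eqn:Rayleigh}
-\mu=-\langle Tf,f\rangle\leq\langle T|f|,|f|\rangle\leq c^2+\mu_2(1-c^2).
\end{equation}
Therefore $1+\mu\geq(1-c^2)(1-\mu_2)\geq(1-\mu_2)/18$.
\end{proof}

Vertex-transitivity means that any vertex can be carried to any other by an automorphism, that is, by a permutation $\varphi$ of $V$ with $a_{\varphi(u)\varphi(v)}=a_{uv}$ for all $u,v$. It enters only for simple eigenvalues, through the argument of Petersdorf and Sachs \cite{PS}, as in \cite{LL}.

\begin{proof}[Proof of Theorem \ref{Thm:Intro}]
If $\mu$ is not simple, then \eqref{Eqn:Gap} follows from Theorem \ref{Thm:Multiple}. Suppose that $\mu$ is simple, with unit eigenfunction $f$. For each automorphism $\varphi$, the function $f\circ\varphi$ is also a unit eigenfunction for $\mu$, so $f\circ\varphi=\pm f$. By transitivity, $|f|$ is constant, and thus $f$ takes values in $\{\pm1\}$. As the graph is not bipartite, some vertex $u$ has a neighbour at which $f$ equals $f(u)$. Hence
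$$
\mu=\frac1d\sum_{v\in V}a_{uv}f(u)f(v)\geq\frac{1-(d-1)}d=-1+\frac2d.
$$
This proves \eqref{Eqn:Gap}. Combining it with \eqref{Eqn:h} gives
$$
1+\mu\geq\min\left\{\frac2d,\ \frac{h^2}{36d^2}\right\}>\frac{h^4}{2^9d^{10}},
$$
where the last step uses $0<h\leq d$. Finally, $\mu\leq\mu_2\leq 1-h^2/(2d^2)$ by \eqref{Eqn:h}, and \eqref{Eqn:Main} follows.
\end{proof}

\end{document}
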